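\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\gof}{\mathrm{gof}}

\title{Sample amplification and estimation in arbitrary statistical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sample amplification: turning $n$ iid samples from an unknown member of a class into
$n+m$ samples that are close to iid in total variation. The best error is the Le Cam distance
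between $n$ and $n+m$ observations. For the Gaussian sequence model over any convex set and
$m\le n$, we show that this error is of order $\min\{1,m\sqrt{R(n)/n}\}$, where $R(n)$ is the
minimax estimation risk. Once $nR$ exceeds a constant, the same law holds, up to a constant factor
in the argument of $R$, for every non-convex set and for every class of densities with bounded
likelihood ratios. For unrestricted classes we find the threshold at which amplification forces
learning: an error below a small multiple of $m/n$ does, while error close to $m/(n+m)$ is
attained by classes that cannot be learned.
\end{abstract}

\tableofcontents

\section{Introduction}

Given $n$ iid samples from an unknown member $P$ of a class $\calP$, one may try to describe $P$,
or one may try to produce more data. The first task is density estimation. Its difficulty is
measured by the minimax risk $R(n)$ in squared Hellinger distance, or in squared Euclidean distance
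for Gaussian means. The sample complexity $n_\est(\epsilon)$ is the least $n$ with
$R(n)\le\epsilon^2$.

The second task is \emph{sample amplification}, introduced by Axelrod, Garg, Sharan and
Valiant~\cite{AGSV20}. We must output $n+m$ points which a verifier, who knows $P$, cannot tell from
$n+m$ iid samples. The smallest achievable error in total variation is denoted by $\Delta(n,m)$.
This quantity is older than its name: Le Cam~\cite{LC74} used it to measure the information
contained in $m$ additional observations. A notable finding of~\cite{AGSV20} is that amplification
can succeed long before estimation does.

The two tasks are understood to very different degrees. For estimation there is a general theory
based on metric entropy~\cite{YB99,Ney23}. For amplification, Axelrod, Garg, Han, Sharan and
Valiant~\cite{AGHSV24} showed how to turn an estimator into an amplifier. Their matching lower
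bounds cover product models, fixed exponential families as $n\to\infty$, and several particular
classes. To our knowledge it has remained open whether amplifiers built from estimators are optimal
in any generality, and how much amplification is possible with no learning at all.

The model $\calN(\theta,I_D)$, $\theta\in\RR^D$, suggests an answer. There $R(n)=D/n$ and
$\Delta(n,m)\asymp\min\{1,m\sqrt D/n\}$ for $m\le n$. Eliminating $D$ gives
\begin{equation}\label{eq:law}
  \Delta(n,m)\asymp\min\Big\{1,\;m\sqrt{R(n)/n}\Big\}.
\end{equation}
In words, $n_\est(\epsilon)$ samples should allow us to forge about
$\sqrt{n_\est(\epsilon)}/\epsilon$ further ones.

The same expression appears in goodness-of-fit testing. Gerber and Polyanskiy~\cite{GP24} observed
that the testing complexity $n_\gof(\epsilon)$ is of order $\sqrt{n_\est(\epsilon)}/\epsilon$ in
several models. Jia and Polyanskiy~\cite{JP25} showed that this fails for some convex sets, but
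survives as a lower bound, up to a logarithm, for orthosymmetric convex sets. Their proof takes a
sample size at which an estimator must fail, extracts a witness of the failure, and turns the
witness into a mixture that is hard for the second task. We apply this idea to amplification, where
it gives a two-sided result with no symmetry assumption.

\subsection{Our Contribution}

We have two groups of results. The first establishes~\eqref{eq:law}. In the Gaussian sequence model
it holds with universal constants for every convex, or merely star-shaped, set of means and all
$m\le n$. For an arbitrary set of means we prove
\[
  \min\Big\{1,\;m\sqrt{R(2n)/n}\Big\}\;\lesssim\;\Delta(n,m)\;\lesssim\;m\sqrt{R(n/2)/n}
\]
whenever $nR(2n)$ exceeds a universal constant (Corollary~\ref{cor:gauss}). The same bounds hold for
every class of densities with bounded likelihood ratios, with constants depending on the bound
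(Theorem~\ref{thm:equiv}). So in all these models the estimator-based amplifiers
of~\cite{AGHSV24}, or a Gaussian variant of them, are optimal in order. The lower bound persists up
to a logarithm for any class with an integrable envelope (Theorem~\ref{thm:sqrt}).

The second group concerns unrestricted classes, where~\eqref{eq:law} is false. We construct classes
that cannot be learned, although $\Delta(n,m)\le m/(n+m)+\eta$ with $\eta$ arbitrarily small
(Proposition~\ref{prop:counter}). This is the limit: for every totally bounded class, an error
$\delta\le c\min\{1,m/n\}$ implies learning to squared Hellinger distance $O(\delta/m)$
(Theorem~\ref{thm:linear}).

To obtain the lower bounds, we replace the soft-thresholding estimator of~\cite{JP25} by the
minimax estimator. The witness of its failure is then a prior with large posterior risk $\phi$.
This prior has no product structure, and the new step is to build a verifier from it. The verifier
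computes the posterior probability of the true parameter. On the logarithmic scale, $m$ genuine
samples raise this probability by about $m\phi$, while its fluctuations are only of order
$\sqrt{n\phi}$. Post-processing cannot raise it by more than $O(1)$, except with small probability.

We do not determine $\Delta$ for every class with unbounded likelihood ratios; there our results
are one-sided. We also do not optimize constants.

\subsection{Related Works}

\emph{Additional Observations: } Le Cam~\cite{LC74} bounded $\Delta(n,m)$ by $O(\sqrt{m/n})$ for
models of finite metric dimension. The order $m/n$ was found by Helgeland~\cite{Hel82} for
one-parameter exponential families and by Mammen~\cite{Mam86} under general dimensionality
conditions. Low and Zhou~\cite{LZ07} studied the related comparison with a Poisson sample size.

\emph{Sample Amplification: } It was shown in~\cite{AGSV20} that about $n/\sqrt D$ samples can be
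added for $D$-dimensional Gaussian means and for distributions on $D$ symbols. The closest earlier
work is~\cite{AGHSV24}. It proves the upper bound $\Delta(n,m)\le m\sqrt{r_{\chi^2}(n/2)/n}$, where
$r_{\chi^2}$ is the minimax $\chi^2$ risk, together with a version for product distributions. Its
examples include sparse Gaussian means, Gaussian covariances, Lipschitz densities, and a class in
which a known atom permits amplification without learning. Our upper bounds follow its approach.
Our lower bounds, like its own, compare the Bayes performance at two sample sizes.

\emph{Information Density: } Thresholding the information density is the standard route to
converses in information theory~\cite{VH94}. Inequality~\eqref{eq:nohyper} is a form of Barron's
no-hypercompression inequality~\cite{Bar85}. Polyanskiy and Verd\'u~\cite{PV14} used the
Poincar\'e inequality to bound the variance of log-likelihoods of channel codes. The proof of
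Theorem~\ref{thm:linear} borrows the duplication argument of Bollob\'as and Thomason~\cite{BT87},
the averaged predictive density of~\cite{YB99}, and an exponential inequality for Hellinger
distances as in~\cite{Zha06}.

\subsection{Organization}
Section~\ref{sec:prelim} defines the two tasks. Section~\ref{sec:general} introduces the verifier
and treats general classes of distributions. Section~\ref{sec:gauss} treats the Gaussian sequence
model. All proofs are in the appendices.

\subsection{Notations}
Logarithms are natural and $[D]=\{1,\dots,D\}$. We write $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$. The
letters $c,C$ and the symbols $\lesssim,\asymp$ refer to universal constants, unless we say
otherwise. When $\theta$ is drawn from a prior, $\EE$ and $\PP$ include this draw, while
$\EE_\theta$, $\PP_\theta$ and $\var_\theta$ condition on it.

\section{Preliminaries and notation}\label{sec:prelim}

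\textbf{Sample Amplification. } For a class $\calP$ on a standard Borel space, let
\[
  \Delta(n,m)=\inf_K\sup_{P\in\calP}\TV\big(KP^{\otimes n},P^{\otimes(n+m)}\big),
\]
where $K$ ranges over Markov kernels. We write $m^*(n)$ for the supremum of those $m$ with
$\Delta(n,m)\le 0.1$.

\vspace{0.2cm}
\textbf{Gaussian Sequence Model. } Here $\calP=\{\calN(\theta,I):\theta\in\Gamma\}$ for a nonempty
$\Gamma\subseteq\ell_2$. By sufficiency, $t$ samples are equivalent to the observation
$Y_t=\theta+Z/\sqrt t$, where $Z$ has iid standard normal coordinates. This defines the model, and
hence $\Delta$, for real sample sizes. Independent observations of sizes $s$ and $t$ can be merged
into one of size $s+t$ by averaging. Conversely, one observation can be split in two by adding and
subtracting independent noise. We set
\[
  R(t)=\inf_{\hat\theta}\sup_{\theta\in\Gamma}\EE_\theta\|\hat\theta(Y_t)-\theta\|^2
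\]
and assume that it is finite.

\vspace{0.2cm}
\textbf{Density Estimation. } For a class of densities with respect to a probability measure $\mu$,
we set
\[
  R(n)=\inf_{\hat g}\sup_{p\in\calP}\EE\|\hat g(X_1,\dots,X_n)-\sqrt p\|_{L^2(\mu)}^2\le1 .
\]
Moving $\hat g$ to an almost nearest square root of a member of $\calP$ at most doubles the error,
up to an arbitrarily small term. So $R(n)$ is within a factor $4$ of the minimax squared Hellinger
risk of estimators with values in $\calP$.

\vspace{0.2cm}
\textbf{Envelopes and Likelihood Ratios. } Let $S\in[1,\infty]$ be the supremum of
$\int\max_{p\in F}p\,d\mu$ over finite $F\subseteq\calP$. This is the Shtarkov sum of the
class~\cite{Sht87}. For example, $S\le D$ on an alphabet of size $D$, and $S\le A$ if all densities
are bounded by $A$. Let $B\in[1,\infty]$ be the least constant with $p\le Bp'$ a.e.\ for all
$p,p'\in\calP$.

\vspace{0.2cm}
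The next two standard facts hold in both models. They are proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:basic}
If $n\le s<t\le n+m$, then $\Delta(s,t-s)\le\Delta(n,m)$. Also
$\Delta(n,m+m')\le\Delta(n,m)+\Delta(n,m')$. Consequently, for all $m,M>0$,
\begin{equation}\label{eq:scale}
  \Delta(n,m)\ge\tfrac12\min\{1,m/M\}\,\Delta(n,M).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:prior}
For every $r<R(t)$ there is a finitely supported prior whose Bayes risk from $t$ samples exceeds
$r$.
\end{lemma}

\section{Sample Amplification and Density Estimation}\label{sec:general}

We first turn a prior into a verifier (Section~\ref{sec:verifier}). Next we show that without
assumptions amplification can be far easier than~\eqref{eq:law} predicts
(Section~\ref{sec:counter}). We then prove one-sided inequalities (Section~\ref{sec:oneside}) and
the two-sided relation (Section~\ref{sec:equiv}).

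\subsection{From a Prior to a Verifier}\label{sec:verifier}

Let $\pi$ be a finitely supported prior on the model, let $\theta\sim\pi$, and let $Y_t$ denote $t$
samples from $P_\theta$. Fix a version $q_t(\cdot\mid y)$ of the posterior which is a probability
vector for \emph{every} $y$. Define
\[
  \imath_t=\log\frac{q_t(\theta\mid Y_t)}{\pi(\theta)},\qquad I_t=\EE\,\imath_t,\qquad
  v_t=\EE\,\var_\theta(\imath_t).
\]
Thus $I_t$ is the mutual information between $\theta$ and the data. All moments of $\imath_t$ are
finite, since $\imath_t\le\log(1/\pi(\theta))$ and $\EE_\theta e^{-\imath_t}\le1$.

\begin{lemma}\label{lem:verifier}
If $s<t$ and $\sigma=I_t-I_s>0$, then
\[
  \Delta(s,t-s)\ge1-\frac{81(v_s+v_t)}{\sigma^2}-\frac9\sigma .
\]
\end{lemma}

The proof is in Appendix~\ref{app:verifier}. Note that $v_t$ is a variance \emph{given} $\theta$.
The unconditional variance can be much larger, because some parameters may be easier to learn than
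others. The verifier knows $\theta$ and can adapt its threshold to it.

\subsection{A Counter Example}\label{sec:counter}

\begin{proposition}\label{prop:counter}
For all integers $n,m,N\ge1$ and every $\eta>0$, there is a finite class on a finite alphabet with
\[
  \Delta(n,m)\le\frac m{n+m}+\eta,
\]
for which every estimator $\hat P$ based on $N$ samples has
$\max_{P\in\calP}\EE H^2(\hat P,P)\ge1/2$.
\end{proposition}

In this class each observation is a list of very variable length. The amplifier concatenates the
lists and cuts them again, learning nothing. The details are in Appendix~\ref{app:counter}. In
particular $m^*(n)$ can be of order $n$ for a class with $R(n)\asymp1$, whereas~\eqref{eq:law}
predicts order $\sqrt n$.

\subsection{One-sided Inequalities for General Classes}\label{sec:oneside}

The error in Proposition~\ref{prop:counter} cannot be reduced by more than a constant factor.

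\begin{theorem}\label{thm:linear}
There are universal $c,C>0$ with the following property. Let $\calP$ be totally bounded in
Hellinger distance, and suppose that $\Delta(n,m)\le\delta$, where $0<\delta\le c\min\{1,m/n\}$.
Then there is a randomized estimator $\hat P$ based on $n$ samples such that
\[
  \PP\big(H^2(\hat P,P)\le C\delta/m\big)\ge0.9\qquad\text{for every }P\in\calP .
\]
\end{theorem}

The proof is in Appendix~\ref{app:linear}. For $m=n$ this is a classical no-cloning statement: a
sample can be doubled with small error only if the law of the whole sample can be learned.

The lists in Proposition~\ref{prop:counter} carry an enormous amount of information. If this is
ruled out, the lower bound in~\eqref{eq:law} returns. When $R(n)>0$, put
\[
  b(n)=\min\big\{\log(eS/R(n)),\;\log(eB)\big\}.
\]

\begin{theorem}\label{thm:sqrt}
For every class of densities and all $n,m\ge1$ with $R(n+m)>0$,
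\begin{equation}\label{eq:sqrt}
  \Delta(n,m)\ge1-10^6\,\frac{b(n+m)\,(n+m)}{m^2R(n+m)} .
\end{equation}
Moreover, if $nR(2n)\ge4\cdot10^6\,b(2n)$, then for all $m\ge1$,
\begin{equation}\label{eq:sqrt2}
  \Delta(n,m)\gtrsim\min\bigg\{1,\;m\sqrt{\frac{R(2n)}{n\,b(2n)}}\bigg\}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:sqrt}. By Proposition~\ref{prop:counter}, the factor $b$ cannot
be dropped.

\subsection{Amplification--Estimation Equivalence for Bounded Likelihood Ratios}\label{sec:equiv}

\begin{theorem}\label{thm:equiv}
Suppose that $B<\infty$ and $nR(2n)\ge4\cdot10^6\log(eB)$. Then for all $m\ge1$,
\[
  c\min\bigg\{1,\;m\sqrt{\frac{R(2n)}{n\log(eB)}}\bigg\}\;\le\;\Delta(n,m)\;\le\;
  m\sqrt{\frac{8B\,R(\lfloor n/2\rfloor)}n}.
\]
\end{theorem}

The lower bound is~\eqref{eq:sqrt2}. The upper bound is essentially that of~\cite{AGHSV24}, and we
include a short proof in Appendix~\ref{app:equiv}. No convexity, smoothness or product structure is
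assumed. For instance, whenever $R(n)\asymp n^{-a}$ with $0\le a<1$, we get
$m^*(n)\asymp n^{(1+a)/2}$ for large $n$, with constants depending on the class.

\section{Gaussian Sequence Model}\label{sec:gauss}

Gaussian likelihood ratios are unbounded, and the risk $R(n)$ may be much larger than one. We
therefore treat this model separately, and obtain universal constants.

\subsection{Amplification Scheme and Upper Bounds}

Split the data into independent halves $Y^{(1)},Y^{(2)}$, each of size $n/2$. Compute an estimate
$\hat\theta$ from $Y^{(1)}$, and shrink the second half towards it:
\begin{equation}\label{eq:scheme}
  \widetilde Y^{(2)}=\hat\theta+\lambda\big(Y^{(2)}-\hat\theta\big),\qquad
  \lambda=\sqrt{\frac{n/2}{n/2+m}} .
\end{equation}
Then merge $Y^{(1)}$ with $\widetilde Y^{(2)}$, treating the latter as an observation of size
$n/2+m$.

\begin{theorem}\label{thm:gauss-upper}
For every $\Gamma\subseteq\ell_2$ and all $n,m>0$, we have
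$\Delta(n,m)\le\frac m2\sqrt{R(n/2)/n}$.
\end{theorem}

\subsection{Lower Bounds}

\begin{theorem}\label{thm:gauss-lower}
For every $\Gamma\subseteq\ell_2$ and all $n,m>0$ with $R(n+m)>0$,
\[
  \Delta(n,m)\ge1-10^4\,\frac{n+m}{m^2R(n+m)} .
\]
\end{theorem}

\begin{corollary}\label{cor:gauss}
(a) For every $\Gamma$, if $nR(2n)\ge4\cdot10^4$, then for all $m>0$,
\[
  \frac14\min\Big\{1,\;\frac m{200}\sqrt{R(2n)/n}\Big\}\le\Delta(n,m)\le\frac m2\sqrt{R(n/2)/n}.
\]
(b) If $\Gamma$ is star-shaped, and in particular if it is convex, then~\eqref{eq:law} holds for all
$0<m\le n$.
\end{corollary}

These three statements are proved in Appendix~\ref{app:gauss}.

\begin{remark}
Let $\Gamma\subseteq\RR^D$ be convex and orthosymmetric. The mixture used in~\cite{JP25} is obtained
by randomizing the signs of a point at which soft thresholding fails. It can serve as the prior in
our proof, at the cost of a factor of order $\log(2D)$ in the risk. Passing to the prior of
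Lemma~\ref{lem:prior} removes both this factor and the assumptions on $\Gamma$.
\end{remark}

\subsection{Examples}

For bounded convex $\Gamma\subseteq\RR^D$, the risk $R(n)$ is determined up to constants by local
metric entropy~\cite{Ney23}. Corollary~\ref{cor:gauss} therefore gives an entropy characterization
of $\Delta$ for all such sets.

For the set $\{\theta:\sum_i i|\theta_i|\le1\}$, it is shown in~\cite{JP25} that
$n_\est=\tilde\Theta(\epsilon^{-8/3})$ and $n_\gof=\tilde\Theta(\epsilon^{-12/5})$, where
$\tilde\Theta$ hides logarithms. We obtain $m^*(n)=\tilde\Theta(n^{7/8})$, that is,
$m^*(n_\est)=\tilde\Theta(\epsilon^{-7/3})$. So amplification follows the formula
$\sqrt{n_\est}/\epsilon$ on the very set where testing does not.

The $D\times D$ matrices of rank at most $r\le D$ form a star-shaped set with
$R(n)\asymp rD/n$~\cite{CP11}. Hence $\Delta(n,m)\asymp\min\{1,m\sqrt{rD}/n\}$ for $m\le n$.

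\appendix

\section{Analysis of the Prior and the Verifier}

\subsection{Proofs of Lemma~\ref{lem:basic} and Lemma~\ref{lem:prior}}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Given $s$ samples, keep $n$ of them, amplify these to $n+m$, and keep $t$ of the outputs. This
proves the first claim.

For the second, amplify $n$ samples to $n+m$. Then amplify $n$ of the outputs to $n+m'$, leaving the
other $m$ untouched. By data processing and the triangle inequality, the two errors add. In the
Gaussian model, both constructions are carried out by splitting and merging.

If $m\ge M$, then $\Delta(n,m)\ge\Delta(n,M)$. If $m<M$, then
$\Delta(n,M)\le\lceil M/m\rceil\Delta(n,m)\le(2M/m)\Delta(n,m)$. This gives~\eqref{eq:scale}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prior}]
Suppose that every finitely supported prior has Bayes risk at most $r$, and fix $\rho>r$. It
suffices to find an estimator with risk at most $\rho$ on the whole model.

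First let $F$ be a finite submodel. Since the loss is convex, the vectors in $\RR^F$ which dominate
the risk vector of some estimator form a convex set. If this set missed the open orthant
$\{z:\max_Pz_P<\rho\}$, a separating hyperplane would give a prior on $F$ with Bayes risk at least
$\rho$. So some estimator has risk at most $\rho$ on $F$.

Next, regard estimators as elements of a Hilbert space $L^2(\nu;\mathcal H)$. In the Gaussian model,
$\mathcal H=\ell_2$ and $\nu$ is the law of $Y_t$ under a fixed $\theta_0\in\Gamma$. We let
$\mathcal C$ consist of the estimators with risk at most $\rho$ at $\theta_0$. In the density model,
$\mathcal H=L^2(\mu)$ and $\nu=\mu^{\otimes t}$. We let $\mathcal C$ consist of the estimators with
values in the unit ball; projecting onto this ball does not increase the risk.

In both cases $\nu$ dominates the model, and $\mathcal C$ is bounded, closed and convex. The set
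$\mathcal C_P$ of estimators in $\mathcal C$ with risk at most $\rho$ at $P$ is convex, and is
closed by Fatou's lemma. Hence it is weakly compact. By the first step, the sets $\mathcal C_P$ have
the finite intersection property, so they have a common point.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:verifier}}\label{app:verifier}

\begin{proof}
Fix any kernel $K$. Draw $Y'\sim K(\cdot\mid Y_s)$ and put
\[
  W=\log\frac{q_t(\theta\mid Y')}{q_s(\theta\mid Y_s)} .
\]
Given $(Y_s,Y')$, the law of $\theta$ is $q_s(\cdot\mid Y_s)$. Therefore
\begin{equation}\label{eq:nohyper}
  \EE e^W=\EE\sum_{\theta':\,q_s(\theta'\mid Y_s)>0}q_t(\theta'\mid Y')\le1 .
\end{equation}
In particular $\EE W_+\le1$.

\vspace{0.2cm}
\textbf{Choosing the Parameter: } Fix $v>v_s+v_t$, and define
\[
  a_\theta=\EE_\theta\imath_t-\EE_\theta\imath_s,\qquad
  w_\theta=\var_\theta(\imath_s)+\var_\theta(\imath_t),\qquad h_\theta=\EE_\theta W_+ .
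\]
The $\pi$-average of $a_\theta$ equals $\sigma$, and those of $w_\theta/v$ and $h_\theta$ are at most
$1$. So some $\theta$ in the support of $\pi$ satisfies
$a_\theta\ge\frac\sigma3(1+w_\theta/v+h_\theta)$. Fix this $\theta$ and write $a=a_\theta$. Then
\begin{equation}\label{eq:choice}
  a\ge\sigma/3,\qquad w_\theta\le3va/\sigma,\qquad h_\theta\le3a/\sigma .
\end{equation}

\vspace{0.2cm}
\textbf{The Test: } The verifier accepts $y$ if
$\log(q_t(\theta\mid y)/\pi(\theta))\ge\EE_\theta\imath_t-a/3$. By Chebyshev's inequality, it
rejects genuine data with probability at most $9\var_\theta(\imath_t)/a^2$.

On the forged data $Y'$ the statistic equals $\imath_s+W$, and the threshold equals
$\EE_\theta\imath_s+2a/3$. So acceptance requires $\imath_s\ge\EE_\theta\imath_s+a/3$ or $W\ge a/3$.
This has probability at most $9\var_\theta(\imath_s)/a^2+3h_\theta/a$.

By~\eqref{eq:choice}, the total variation distance between the laws of $Y'$ and $Y_t$ under $\theta$
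is therefore at least
\[
  1-\frac{9w_\theta}{a^2}-\frac{3h_\theta}a\ge1-\frac{81v}{\sigma^2}-\frac9\sigma .
\]
The kernel $K$ was arbitrary, and we may let $v\downarrow v_s+v_t$.
\end{proof}

\section{Analysis of Amplification for General Classes}

Given a finitely supported prior, let $\hat p_j=\EE[p_\theta\mid X_1,\dots,X_j]$ be the predictive
density. By Bayes' rule,
\begin{equation}\label{eq:increment}
  \ell_j:=\imath_{j+1}-\imath_j=\log\frac{p_\theta(X_{j+1})}{\hat p_j(X_{j+1})} .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

\begin{proof}
Choose integers $A,L,D$ with $m/A\le\eta/2$, $(n+m)^2/L\le\eta/2$ and $D\ge8NA^L$. For
$\theta\in\{0,1\}^D$, let $Q_\theta$ be the law of $(U,\theta_U)$ with $U$ uniform on $[D]$. To
sample from $P_\theta$, draw a level $J$ uniformly from $[L]$ and a length $\Lambda$ uniformly from
$[A^J]$. Then output a list of $\Lambda$ iid draws from $Q_\theta$.

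\vspace{0.2cm}
\textbf{Upper Bound to Amplification: } Let $T_k=\Lambda_1+\dots+\Lambda_k$. The amplifier
concatenates its $n$ lists, which have total length $T_n$. It draws $n+m$ new lengths from the
conditional law of $(\Lambda_1,\dots,\Lambda_{n+m})$ given that their sum takes the observed value,
and cuts the concatenation accordingly. If that value is impossible, the output is arbitrary.

Given the total length, the output has exactly the conditional law of $n+m$ genuine lists. So the
error is at most the total variation distance between the laws of $T_n$ and $T_{n+m}$.

With probability at least $\frac n{n+m}-\frac{(n+m)^2}L$, the largest of $J_1,\dots,J_{n+m}$ is
attained at a unique index $i$, and $i\le n$. Condition on such levels and on all lengths except
$\Lambda_i$. Then $T_n$ and $T_{n+m}$ are uniform on two intervals of $A^{J_i}$ integers, which
differ by a shift of at most $mA^{J_i-1}$. These two laws are within $m/A$ in total variation. By
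convexity, $\Delta(n,m)\le\frac m{n+m}+\eta$.

\vspace{0.2cm}
\textbf{Lower Bound to Estimation: } Let $\theta$ be uniform. Given an estimator $\hat P$, let
$\hat Q$ be the law of the first entry of a list drawn from $\hat P$. By data processing,
$H^2(\hat P,P_\theta)\ge H^2(\hat Q,Q_\theta)$.

The data reveal at most $NA^L\le D/8$ coordinates of $\theta$, and the others remain uniform. Put
$z_y=\hat Q(y,0)+\hat Q(y,1)$. Let $c_y=1$ if coordinate $y$ was revealed, and $c_y=1/2$ otherwise.
By concavity of the square root and Cauchy--Schwarz, conditionally on the data and on $\hat P$,
\[
  \EE\sum_{y}\sqrt{\hat Q(y,\theta_y)/D}\le\sum_y\sqrt{z_yc_y/D}
  \le\Big(\frac1D\sum_yc_y\Big)^{1/2}\le\frac34 .
\]
Hence $\EE H^2(\hat Q,Q_\theta)\ge2-\frac32=\frac12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}\label{app:linear}

\begin{proof}
Put $c_0=10^{-5}$, $c=c_0/4$ and $u=\log(1/c_0)$. Let $M=\lfloor c_0/(2\delta)\rfloor m$ and
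$N=n+M$. Then $M\ge c_0m/(4\delta)\ge n$. By Lemma~\ref{lem:basic}, $\Delta(n,M)\le c_0/2$. Fix a
kernel $K$ from $n$ to $N$ samples with error at most $c_0$, and a finitely supported prior.

\vspace{0.2cm}
\textbf{The Information Density Stops Growing: } Let $G=\imath_N$ and $F=\imath_n$. Let $F'$ be
$\imath_n$ evaluated on $X_{n+1},\dots,X_{2n}$. Given $\theta$, the variables $F$ and $F'$ are iid.
The argument for~\eqref{eq:nohyper}, applied to the kernels that discard samples, gives
$\EE e^{F-G}\le1$ and $\EE e^{F'-G}\le1$. Hence
\begin{equation}\label{eq:down}
  \PP\big(G<\max\{F,F'\}-u\big)\le2c_0 .
\end{equation}
Next, replace the genuine $N$ samples by the output of $K$. This changes probabilities by at most
$c_0$, and it replaces $G$ by $F+W$, where $\PP(W>u)\le c_0$ by~\eqref{eq:nohyper}. So for every
threshold $\tau=\tau(\theta)$,
\begin{equation}\label{eq:up}
  \PP(G\ge\tau+u)\le\PP(F\ge\tau)+2c_0 .
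\end{equation}
The same holds with strict inequalities inside both probabilities.

Let $\gamma=0.01$ and $L=10^4$. Choose $\tau(\theta)$ with
$\PP_\theta(F>\tau)\le\gamma\le\PP_\theta(F\ge\tau)$. Put $\beta_l=\PP_\theta(F\ge\tau-2lu)$, so that
$\gamma\le\beta_0\le\beta_1\le\cdots$. By~\eqref{eq:down} and then~\eqref{eq:up},
\[
  \EE[2\beta_l-\beta_l^2]=\PP\big(\max\{F,F'\}\ge\tau-2lu\big)
  \le\PP\big(G\ge\tau-(2l+1)u\big)+2c_0\le\EE\beta_{l+1}+4c_0 .
\]
For $l<L$ this gives $\EE[\beta_{l+1}-\beta_l]\ge\gamma\,\EE[1-\beta_L]-4c_0$. Summing over $l<L$,
we obtain
\[
  \PP(F<\tau-2Lu)=\EE[1-\beta_L]\le\frac1{\gamma L}+\frac{4c_0}\gamma=0.014 .
\]
By the strict form of~\eqref{eq:up}, $\PP(G>\tau+u)\le\gamma+2c_0$. Therefore $G-F\le(2L+1)u$ with
probability at least $0.975$.

\vspace{0.2cm}
\textbf{Constructing the Estimator: } Let $H_j^2=H^2(p_\theta,\hat p_j)$. By~\eqref{eq:increment},
\[
  \EE\big[e^{-\ell_j/2}\mid\theta,X_1,\dots,X_j\big]=1-H_j^2/2\le e^{-H_j^2/2}.
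\]
Iterating gives $\EE\exp\big(\frac12\sum_{j=n}^{N-1}(H_j^2-\ell_j)\big)\le1$. Since
$\sum_{j=n}^{N-1}\ell_j=G-F$, with probability at least $0.99$ we have
$\sum_{j=n}^{N-1}H_j^2\le G-F+2\log100$.

Put $C_0=(2L+1)u+2\log100$ and $\bar p=\frac1M\sum_{j=n}^{N-1}\hat p_j$. By convexity of $H^2$, we
have $H^2(p_\theta,\bar p)\le C_0/M$ with probability at least $0.965$. Computing $\bar p$ from the
output of $K$ instead of genuine data gives an estimator based on $n$ samples. It succeeds with
probability at least $0.96$ under the prior.

\vspace{0.2cm}
\textbf{Removing the Prior: } Let $\calP_0\subseteq\calP$ be a finite $\eta$-net in Hellinger
distance, with $\eta^2=\min\{1/M,10^{-4}/n\}$. The vectors of success probabilities of randomized
estimators form a convex subset of $[0,1]^{\calP_0}$. The previous step applies to every prior on
$\calP_0$. So, by separation, a single estimator succeeds with probability at least $0.95$ at every
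member of $\calP_0$.

If $H(P,P')\le\eta$, then $\TV(P^{\otimes n},P'^{\otimes n})\le\sqrt n\,\eta\le0.01$. Hence, for
every $P\in\calP$, this estimator is within Hellinger distance $(\sqrt{C_0}+1)/\sqrt M$ of $P$ with
probability at least $0.9$. Finally, $1/M\le4\delta/(c_0m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sqrt}}\label{app:sqrt}

\begin{proof}
Write $R=R(n+m)$ and $b=b(n+m)$, and assume $b<\infty$.

\vspace{0.2cm}
\textbf{First Part: Extracting the Prior. } By Lemma~\ref{lem:prior}, choose a prior with Bayes risk
at least $R/2$ from $n+m$ samples. Define
\[
  \phi(j)=\EE\ell_j=I_{j+1}-I_j=\EE D_{\mathrm{KL}}(p_\theta\|\hat p_j).
\]
The predictive density minimizes the Bayes risk under Kullback--Leibler loss, so $\phi$ is
non-increasing. Since $D_{\mathrm{KL}}\ge H^2$, we have $\phi(j)\ge R/2$ for all $j\le n+m$.

\vspace{0.2cm}
\textbf{Second Part: Bounding the Variance. } We claim that
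\begin{equation}\label{eq:bernstein}
  \phi(j)\le7b\quad\text{and}\quad\EE\ell_j^2\le7b\,\phi(j)\qquad\text{for }j\le n+m .
\end{equation}
Let $\psi(x)=x+e^{-x}-1\ge0$. Since $\EE e^{-\ell_j}\le1$, we have $\EE\psi(\ell_j)\le\phi(j)$. Also
$\psi(x)\ge x^2/2$ for $x\le0$, and $\psi(x)\ge x^2/(2+x)$ for $x\ge0$. So for every $L\ge0$,
\[
  \EE\ell_j^2\le(2+L)\phi(j)+\EE\big[\ell_j^2\mathbf 1\{\ell_j>L\}\big].
\]
If $b=\log(eB)$, then $\ell_j\le\log B$, and~\eqref{eq:bernstein} follows by taking $L=\log B$.

Otherwise $b=\log(eS/R)$. Let $p^*$ be the pointwise maximum of the densities in the support of the
prior. Conditioning on $X_1,\dots,X_j$, we get
\[
  \EE e^{\ell_j}=\EE\int_{\hat p_j>0}\frac{p_\theta^2}{\hat p_j}\,d\mu
  \le\EE\int_{\hat p_j>0}p^*\,\frac{p_\theta}{\hat p_j}\,d\mu\le\int p^*\,d\mu\le S .
\]
Jensen's inequality gives $\phi(j)\le\log S\le b$. Take $L=2\log(6S/R)>2$. The function $x^2e^{-x}$
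decreases on $[2,\infty)$, and $L^2e^{-L/2}\le3$. Hence
\[
  \EE\big[\ell_j^2\mathbf 1\{\ell_j>L\}\big]\le L^2e^{-L}S\le3e^{-L/2}S=R/2\le\phi(j).
\]
Since $3+L\le7b$, this proves~\eqref{eq:bernstein}.

We now use the Efron--Stein inequality~\cite[Theorem 3.1]{BLM13}. It states that a square-integrable
function $f$ of independent variables satisfies $\var(f)\le\sum_i\EE(f-f_i)^2$, whenever $f_i$ does
not depend on the $i$-th variable. Apply it given $\theta$, with $f=\imath_t$ and with $f_i$ equal to
$\imath_{t-1}$ evaluated on all samples but the $i$-th. By exchangeability,
\begin{equation}\label{eq:es}
  v_t\le t\,\EE\ell_{t-1}^2\le7b\,t\,\phi(t-1)\qquad\text{for }1\le t\le n+m .
\end{equation}

\vspace{0.2cm}
\textbf{Third Part: Choosing the Sample Sizes. } The function $\phi$ may drop abruptly, so we look
for a window on which it is nearly constant. Let $t_k=n+2^k$ for $0\le k\le\lfloor\log_2m\rfloor$.
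Choose $k$ to maximize $4^k\phi(t_k)$. Comparing with the largest index gives
\begin{equation}\label{eq:window}
  4^k\phi(t_k)\ge m^2R/8 .
\end{equation}
If $k\le1$, then~\eqref{eq:bernstein} and~\eqref{eq:window} give $m^2R\le224b$. The right side
of~\eqref{eq:sqrt} is then negative, and there is nothing to prove.

If $k\ge2$, put $s=t_{k-1}+1$ and $t=t_k$. Then $t-s\ge2^{k-2}$, and maximality gives
$\phi(s-1)\le4\phi(t)$. Using~\eqref{eq:es},
\[
  \sigma=I_t-I_s\ge2^{k-2}\phi(t),\qquad v_s+v_t\le56\,b\,(n+m)\,\phi(t).
\]
By~\eqref{eq:window} and $2^k\le m$,
\[
  \frac{81(v_s+v_t)}{\sigma^2}+\frac9\sigma
  \le\frac{81\cdot56\cdot16\,b(n+m)+36m}{4^k\phi(t)}\le10^6\,\frac{b(n+m)}{m^2R}.
\]
Here $b(n+m)$ stands for the product of $b$ and $n+m$. Lemmas~\ref{lem:verifier}
and~\ref{lem:basic} now give~\eqref{eq:sqrt}.

For~\eqref{eq:sqrt2}, let $M=\lceil2000\sqrt{n\,b(2n)/R(2n)}\,\rceil$. The hypothesis gives $M\le n$.
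Since $R(\cdot)$ is non-increasing and $b(\cdot)$ is non-decreasing, \eqref{eq:sqrt} yields
$\Delta(n,M)\ge1/2$. It remains to apply~\eqref{eq:scale}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}\label{app:equiv}

\begin{proof}
The lower bound follows from~\eqref{eq:sqrt2}, since $b(2n)\le\log(eB)$. By Lemma~\ref{lem:basic},
it suffices to prove the upper bound for $m=1$.

Let $s=\lfloor n/2\rfloor$ and $\eta>0$. From the first $s$ samples, compute $\hat p\in\calP$ with
$\EE H^2(\hat p,p)\le4R(s)+\eta$. Draw one point from $\hat p$ and insert it at a uniformly random
position among the remaining $n-s$ samples. Leave the first $s$ samples unchanged.

Put $N=n-s+1\ge n/2$. Given the first $s$ samples, the last $N$ outputs have density
$\frac1N\sum_{i\le N}\hat p(x_i)/p(x_i)$ with respect to $P^{\otimes N}$. This density has variance
$\chi^2(\hat p\|p)/N$, and
\[
  \chi^2(\hat p\|p)=\int(\sqrt{\hat p}-\sqrt p)^2\big(1+\sqrt{\hat p/p}\big)^2d\mu
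  \le4B\,H^2(\hat p,p).
\]
So the error is at most $\frac12\EE\sqrt{\chi^2(\hat p\|p)/N}\le\sqrt{2B(4R(s)+\eta)/n}$. Let
$\eta\downarrow0$.
\end{proof}

\section{Analysis of Amplification for Gaussian Sequence Model}\label{app:gauss}

\subsection{Proof of Theorem~\ref{thm:gauss-upper}}

\begin{proof}
Put $\tau=n/2+m$. Given $Y^{(1)}$, the vector in~\eqref{eq:scheme} has law
\[
  \calN\big(\theta+(1-\lambda)(\hat\theta-\theta),\;I/\tau\big),
\]
whereas a genuine observation of size $\tau$ has law $\calN(\theta,I/\tau)$. The total variation
distance between them is at most $\frac12\sqrt\tau(1-\lambda)\|\hat\theta-\theta\|$. Moreover,
\[
  \sqrt\tau(1-\lambda)=\sqrt{n/2+m}-\sqrt{n/2}\le m/\sqrt{2n}.
\]
Average over $Y^{(1)}$, apply Cauchy--Schwarz, and take the infimum over $\hat\theta$. Merging the
two halves does not increase the distance.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss-lower}}

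\begin{proof}
Fix $0<r<R(n+m)$. For a finitely supported prior, let $\bar\theta_t=\EE[\theta\mid Y_t]$ and
$\phi(t)=\EE\|\bar\theta_t-\theta\|^2$. The function $\phi$ is bounded and non-increasing. By
Lemma~\ref{lem:prior}, we may choose the prior so that $\phi(n+m)\ge r$.

The posterior depends only on the projection of the data onto the span of the support, so the
following computations are finite-dimensional. The I-MMSE identity~\cite{GSV05} states that
\[
  I_t-I_s=\frac12\int_s^t\phi(x)\,dx .
\]
Given $\theta$, substituting $Y_t=\theta+Z/\sqrt t$ gives
\[
  \imath_t=-\log\sum_{\theta'}\pi(\theta')
  \exp\Big(\sqrt t\,\langle Z,\theta'-\theta\rangle-\frac t2\|\theta'-\theta\|^2\Big),
  \qquad\nabla_Z\imath_t=\sqrt t\,(\theta-\bar\theta_t).
\]
The Gaussian Poincar\'e inequality $\var f(Z)\le\EE\|\nabla f(Z)\|^2$
\cite[Theorem 3.20]{BLM13} therefore yields $v_t\le t\,\phi(t)$.

Let $t_k=n+2^{-k}m$ for $k\ge0$. Choose $k$ to maximize $4^{-k}\phi(t_k)$; the maximum is attained
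because $\phi$ is bounded. Put $t=t_k$, $s=t_{k+1}$ and $w=t-s=2^{-k-1}m$. Comparing with the
indices $k+1$ and $0$ gives
\[
  \phi(s)\le4\phi(t),\qquad w^2\phi(t)\ge m^2r/4 .
\]
Hence $\sigma=I_t-I_s\ge w\phi(t)/2$ and $v_s+v_t\le5(n+m)\phi(t)$. Since $w\le m/2$,
\[
  \frac{81(v_s+v_t)}{\sigma^2}+\frac9\sigma\le\frac{1620(n+m)+9m}{w^2\phi(t)}
  \le10^4\,\frac{n+m}{m^2r}.
\]
Apply Lemmas~\ref{lem:verifier} and~\ref{lem:basic}, and let $r\uparrow R(n+m)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:gauss}}

\begin{proof}
(a) Let $M=200\sqrt{n/R(2n)}$. The hypothesis gives $M\le n$, so $R(n+M)\ge R(2n)$.
Theorem~\ref{thm:gauss-lower} yields $\Delta(n,M)\ge1/2$, and~\eqref{eq:scale} gives the lower
bound. The upper bound is Theorem~\ref{thm:gauss-upper}.

(b) After a translation, $\Gamma$ is star-shaped about the origin. The quantity $tR(t)$ is the
minimax risk over $\sqrt t\,\Gamma$ at unit noise, and these sets increase with $t$. Therefore
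$R(n/2)\le2R(n)$ and $R(2n)\ge R(n)/2$. The upper bound in~\eqref{eq:law} follows from
Theorem~\ref{thm:gauss-upper}. If $nR(n)\ge8\cdot10^4$, the lower bound follows from part (a).

Suppose instead that $nR(n)<8\cdot10^4$. Let $\rho=\sup_{\theta\in\Gamma}\|\theta\|$ and
$a=\frac12\min\{\rho,n^{-1/2}\}$. Since $R(n)\le\rho^2$, we have $R(n)\lesssim a^2$. The set $\Gamma$
contains the origin and a point of norm $a$. At sample size $t$, the corresponding two laws are at
total variation distance $d_t=2\Phi(a\sqrt t/2)-1$, where $\Phi$ is the standard normal distribution
function.

By data processing and the triangle inequality, $d_{n+m}\le d_n+2\Delta(n,m)$. For $m\le n$ we have
$a\sqrt{n+m}/2\le1$, and so
\[
  \Delta(n,m)\ge\frac{d_{n+m}-d_n}2\ge\frac{\Phi'(1)}2\,a\big(\sqrt{n+m}-\sqrt n\big)
  \gtrsim\frac{am}{\sqrt n}\gtrsim m\sqrt{R(n)/n}. \qedhere
\]
\end{proof}

\end{document}
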